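\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fac}{\sqsubseteq}
\DeclareMathOperator{\spn}{span}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\title{Factors of reduced words: convexity and patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every Coxeter group of finite rank, when the reduced words of a pattern appear as shifted factors, isolated or not, in reduced words of a given element. For permutations, this corrects and completes a theorem of Tenner, which fails as stated for the pattern $2413$. Isolated factors correspond to convex occurrences of the pattern. Tenner's spreads instead govern factors that need not be isolated, and they do so in types $A$, $B$, and $D$. We give several applications. We list the permutations whose containment always forces an isolated factor, solving a problem of Denton. We show that a permutation or signed permutation is vexillary if and only if having it as a shifted factor is characterized by classical patterns, and we identify those patterns. Finally, we classify the patterns of type $D$ whose containment always forces a factor.
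\end{abstract}

\maketitle

\section{Introduction}

A small permutation can sit inside a larger one as a pattern in its one-line notation, or as a factor in one of its reduced words. Billey, Jockusch, and Stanley \cite{bjs} found that these notions agree for $321$: a permutation contains this pattern exactly when one of its reduced words has a factor ${\sf i(i+1)i}$. This paper compares the two notions for arbitrary patterns in arbitrary Coxeter groups.

Tenner \cite[Theorem~3.8]{tenner06} proved that a permutation $p$ is vexillary, meaning that it avoids $2143$, if and only if every permutation containing $p$ has a reduced word with a shifted reduced word of $p$ as a factor. Such a factor need not produce a $p$-pattern, but it does when it is \emph{isolated}. Denton \cite[\S3]{denton} asked for which $p$ containment is equivalent to having an isolated factor. He showed that this holds for every pattern of size at most $3$ except $123$, and built infinite families from these. The main theorem of \cite{tenner17} addresses all $p$. It asserts that $w$ has an isolated shifted factor from $p$ if and only if $w$ contains certain barred patterns, the \emph{spreads} of $p$. The enumerative results of that paper have since been strengthened in \cite{cdt}. In other types, patterns have been related to particular short factors, such as braids \cite{green losonczy, lewis tenner, stembridge}.

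The main theorem of \cite{tenner17} is false as stated: its ``if'' direction fails for $p = 2413$ and $w = 25314$. We replace it with two exact criteria. Isolated factors correspond to \emph{convex} occurrences of $p$, and this is true in every Coxeter group. Spreads turn out to describe arbitrary factors: $w$ has a shifted factor from $p$ if and only if it has an unspread occurrence of some $q$ that has the same size as $p$ and has $p$ as a factor. The first criterion is proved by a separation argument in the root system. The second is proved by sliding one entry at a time to a corner of the permutation, which develops the manipulations of \cite{tenner06, tenner17}.

Section~\ref{sec:defs} fixes terminology. Section~\ref{sec:convex} gives the counterexample, the criterion for all Coxeter groups (Theorem~\ref{thm:convex}), and the solution to Denton's problem (Theorem~\ref{thm:denton}). Section~\ref{sec:spread} gives the criterion in terms of spreads (Theorem~\ref{thm:spread}). In Section~\ref{sec:vex}, we sharpen Tenner's vexillary theorem to a description of all permutations having a given vexillary factor, and prove the same for signed permutations (Theorem~\ref{thm:vex}). We then treat type $D$ (Theorem~\ref{thm:D}). Section~\ref{sec:final} shows that the vexillary theorem does not extend to arbitrary ambient groups, even for decreasing patterns.

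\section{Definitions and notation}\label{sec:defs}

Let $(W,\Sigma)$ be a Coxeter system with $\Sigma$ finite. The standard facts recalled here can be found in \cite{bb}. We write $\ell(w)$ for the length of $w$ and $R(w)$ for its set of reduced words. A product is \emph{reduced} if its length is the sum of the lengths of its terms.

\begin{defn}
Write $p \fac w$ if there is a reduced product $w = upv$. Equivalently, each element of $R(p)$ is a consecutive substring of an element of $R(w)$.
\end{defn}

Let $\Phi$ be the root system, with positive roots $\Phi^+$ and simple roots $\alpha_\sigma$. Set $N(w) = \{\gamma \in \Phi^+ : w^{-1}\gamma \notin \Phi^+\}$. A product $w = yz$ is reduced if and only if $N(y) \subseteq N(w)$, and in that case
\begin{equation}\label{eqn:N}
N(w) = N(y) \sqcup yN(z).
\end{equation}
For $J \subseteq \Sigma$, the subgroup $W_J$ has simple roots $\Pi_J = \{\alpha_\sigma : \sigma \in J\}$ and root system $\Phi_J = \Phi \cap \spn \Pi_J$. The elements with no reduced word ending in a letter of $J$ form the set $W^J = \{u : u\Phi_J^+ \subseteq \Phi^+\}$. Thus
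\begin{equation}\label{eqn:coset}
u \in W^J \iff N(u^{-1}) \cap \Phi_J = \emptyset \iff N(u) \cap u\Phi_J = \emptyset.
\end{equation}
Every element of $W$ is uniquely a product of an element of $W^J$ and an element of $W_J$, and all such products are reduced.

\begin{defn}\label{defn:factor}
Fix $p \in W_J$. If $d \in W$ and $K \subseteq \Sigma$ satisfy $d\Pi_J = \Pi_K$, then $p' = dpd^{-1} \in W_K$ is a \emph{shift} of $p$. A \emph{$p$-factor} of $w$ is a reduced product $w = up'v$ in which $p' \in W_K$ is a shift of $p$. It is \emph{isolated} if $u$ and $v^{-1}$ lie in $W^K$.
\end{defn}

The sets $J$ and $K$ are part of the data. The reduced words of $p'$ are those of $p$ with the letters renamed, and $N(p') = dN(p)$. Our notion of pattern is that of \cite{billey braden, billey postnikov}, for conjugate parabolic subgroups.

\begin{defn}\label{defn:occurrence}
An \emph{occurrence} of $p \in W_J$ in $w$ is a set $\Psi = z\Phi_J$, where $z \in W^J$ and $N(w) \cap \Psi = zN(p)$. If there is one, then $w$ \emph{contains} $p$.
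\end{defn}

Our main examples are the symmetric group $\fS_n$ (type $A$), generated by the adjacent transpositions $\sigma_1, \ldots, \sigma_{n-1}$, and the group $\fB_n$ of signed permutations (type $B$). The latter consists of the permutations of $\{\pm1, \ldots, \pm n\}$ with $w(-i) = -w(i)$, and has the further generator $\sigma_0$ exchanging $1$ and $\bar 1 = -1$. Patterns of size $k$ belong to $W_J = \fS_k$ or $W_J = \fB_k$.

The \emph{plot} of $w$ is the set of points $(i,w(i))$. In type $B$ it has $2n$ points and is symmetric under $x \mapsto -x$. An \emph{inversion} is a pair of points, one northwest of the other. The relative order of a set of points, which in type $B$ should be symmetric, determines a (signed) permutation, its \emph{pattern}. We write $w \setminus x$ for the pattern left by deleting the point $x$, together with $-x$ in type $B$.

Name each point by its value, and put $e_{-a} = -e_a$. Up to scaling, the positive roots are the vectors $e_b - e_a$ with $a < b$, and such a root lies in $N(w)$ exactly when $\{a,b\}$ is an inversion. Consequently Definition~\ref{defn:occurrence} is classical (signed) pattern containment: an occurrence of $p$ is the set of roots supported on a set $S$ of points with pattern $p$. We call $S$ itself an occurrence.

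Write $p \oplus 1$ for $p$ with a fixed point appended, and, in type $A$, write $1 \oplus p$ for $p$ with one prepended. The shifts of $p \in \fS_k$ in $\fS_n$ are obtained by adding a constant $m \in [0,n-k]$ to each letter of a reduced word. The only shift of $p \in \fB_k$ in $\fB_n$ is $p \oplus 1 \oplus \cdots \oplus 1$, which we also call $p$.

\begin{remark}
In type $A$, isolation in Definition~\ref{defn:factor} is the notion used in \cite{denton, tenner06}. It agrees with \cite[Definition~3.1]{tenner17} whenever $p(1) \ne 1$ and $p(k) \ne k$. For the remaining $p$ we keep the older notion, because the newer one does not force containment. For instance, the third letter of ${\sf 323123} \in R(4321)$ meets its requirements for $p = 132$.
\end{remark}

A \emph{sorting swap} exchanges two adjacent columns, or two adjacent rows, whose points form an inversion. In $\fS_n$, we have $p \fac w$ if and only if $p$ can be reached from $w$ by sorting swaps. The same is true in $\fB_n$, provided that each noncentral swap is followed by its mirror image. In particular, $p \fac w$ in $\fB_n$ implies the same relation between the two plots in $\fS_{2n}$.

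\section{Convex occurrences and isolated factors}\label{sec:convex}

For vexillary $p$, \cite[Theorem~3.9]{tenner17} says that every permutation containing $p$ has an isolated $p$-factor. We begin with a counterexample.

\begin{ex}\label{ex:2413}
The permutation $p = 2413$ is vexillary, with $R(p) = \{{\sf 132}, {\sf 312}\}$. It occurs in $w = 25314$ as $2514$, and
$$R(w) = \{{\sf 1\underline{243}2},\ {\sf 1\underline{423}2},\ {\sf 41232},\ {\sf 14323},\ {\sf 4\underline{132}3},\ {\sf 4\underline{312}3}\}.$$
All shifted reduced words of $p$ are underlined. Each is followed by one of its own letters, so none is isolated.
\end{ex}

The obstruction here is the entry $3$, which lies northeast of the entry $2$ and southwest of the entry $4$. The next definition expresses this in terms of roots.

\begin{defn}
For an occurrence $\Psi$ in $w$, let $O = \Phi^+ \setminus (N(w) \cup \Psi)$. The occurrence is \emph{convex} if no nonempty combination of roots of $O$ with positive coefficients lies in $\spn \Psi$.
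\end{defn}

\begin{thm}\label{thm:convex}
Let $W$ be any Coxeter group of finite rank, and fix $p \in W_J$ and $w \in W$.
\begin{enumerate}
\item The element $w$ has an isolated $p$-factor if and only if it has a convex occurrence of $p$. More precisely, the convex occurrences of $p$ are exactly the sets $u\Phi_K$ arising from isolated $p$-factors $w = up'v$ with $p' \in W_K$.
\item The element $w$ has a $p$-factor if and only if it has a convex occurrence of some $q \in W_J$ with $p \fac q$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $w = up'v$ be an isolated $p$-factor, with $p' = dpd^{-1} \in W_K$. Set $\Psi = u\Phi_K = ud\Phi_J$, and note that $ud \in W^J$. By \eqref{eqn:N},
\begin{equation}\label{eqn:three}
N(w) = N(u) \sqcup uN(p') \sqcup up'N(v).
\end{equation}
The first and last sets miss $\Psi = up'\Phi_K$ by \eqref{eqn:coset}. Thus $N(w) \cap \Psi = udN(p)$, and $\Psi$ is an occurrence of $p$. Define a linear functional $g$ by $g(u\alpha_\sigma) = 0$ for $\sigma \in K$ and $g(u\alpha_\sigma) = 1$ otherwise. It vanishes on $\Psi$. If $\gamma \in O$, then $\gamma \notin N(u)$, so $u^{-1}\gamma \in \Phi^+ \setminus \Phi_K$ and $g(\gamma) > 0$. Hence $\Psi$ is convex.

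Conversely, let $\Psi = z\Phi_J$ be a convex occurrence of $p$, with $z$ as in Definition~\ref{defn:occurrence}. The set
$$G = O \cap \{y\alpha_\sigma : N(y) \subseteq N(w),\ \sigma \in \Sigma\}$$
is finite. Gordan's theorem says that if no nonempty positive combination of a finite set of vectors is zero, then some functional is positive on all of them. Applying it modulo $\spn \Psi$ gives a functional $g$ that vanishes on $\Psi$ and is positive on $G$. Such functionals form an open subset of the annihilator of $\Psi$. Since $\Phi$ is countable and $\Phi \cap \spn\Psi = \Psi$, we may choose $g$ to vanish on no root outside $\Psi$.

Choose $u$ of maximal length such that $N(u) \subseteq N(w)$ and $g$ is negative on $N(u)$. We claim that $g(\gamma) \ge 0$ for each $\gamma = u\alpha_\sigma$. If $\gamma$ is a negative root, then $-\gamma \in N(u)$, so $g(\gamma) > 0$. If $\gamma \in N(w)$, then $N(u\sigma) = N(u) \cup \{\gamma\}$, and the claim follows from maximality. In all other cases $\gamma \in \Psi \cup G$, and the claim holds by the choice of $g$.

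Let $K = \{\sigma : g(u\alpha_\sigma) = 0\}$. The coefficients of a root in the simple roots all have one sign, so the roots on which $g$ vanishes are those of $u\Phi_K$. Therefore $u\Phi_K = \Psi$. This set misses $N(u)$, so $u \in W^K$ by \eqref{eqn:coset}. Now $u\Phi_K^+ = \Psi \cap \Phi^+ = z\Phi_J^+$, so $d = u^{-1}z$ carries $\Phi_J^+$ onto $\Phi_K^+$, and hence $\Pi_J$ onto $\Pi_K$. For the shift $p' = dpd^{-1}$, we have
$$N(up') = N(u) \sqcup zN(p) \subseteq N(w).$$
Thus there is a reduced product $w = up'v$. Because $N(w) \cap \Psi = uN(p')$, equation~\eqref{eqn:three} shows that $N(v)$ misses $\Phi_K$. So $v^{-1} \in W^K$, proving (a).

For (b), take a $p$-factor $w = up'v$ with $p' = dpd^{-1} \in W_K$. Write $u = u_1u_2$ and $v = v_2v_1$, where $u_2, v_2 \in W_K$ and $u_1, v_1^{-1} \in W^K$. Then $w = u_1(u_2p'v_2)v_1$ is an isolated $q$-factor for $q = d^{-1}u_2p'v_2d$, and $p \fac q$. Conversely, a $q$-factor yields a $p$-factor whenever $p \fac q$. Now apply (a).
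\end{proof}

In the classical groups, convexity can be read from the plot.

\begin{lem}\label{lem:plot}
In types $A$ and $B$, an occurrence $S$ is convex if and only if no point outside $S$ lies northeast of one point of $S$ and southwest of another.
\end{lem}

\begin{proof}
If $x \notin S$ is northeast of $a \in S$ and southwest of $b \in S$, then $e_x - e_a$ and $e_b - e_x$ lie in $O$, and their sum lies in $\spn\Psi$.

Suppose that there is no such point. Set $h(x) = 0$ for $x \in S$. For $x \notin S$, set $h(x) = x - n - 1$ if $x$ is southwest of a point of $S$, and $h(x) = x + n + 1$ otherwise. Then $h(a) < h(b)$ whenever $a$ is southwest of $b$ and they are not both in $S$. Define $g(e_a) = h(a)$ in type $A$, and $g(e_a) = h(a) - h(-a)$ in type $B$. This functional vanishes on $\Psi$ and is positive on $O$.
\end{proof}

Theorem~\ref{thm:convex} therefore gives the following replacement for \cite[Theorem~3.9]{tenner17}. Its ``if'' direction in type $A$ is implicit in \cite[\S3]{denton}.

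\begin{cor}\label{cor:isolated}
A (signed) permutation has an isolated $p$-factor if and only if it has an occurrence $S$ of $p$ such that no point outside $S$ lies northeast of one point of $S$ and southwest of another.
\end{cor}

We now find the permutations $p$ for which containment alone is enough. Call a monotone sequence of points in consecutive columns and consecutive rows a \emph{run}. The next lemma is well known.

\begin{lem}\label{lem:run}
If $x$ and $y$ are distinct points of $w \in \fS_n$ with $w \setminus x = w \setminus y$, then they are the ends of a run.
\end{lem}

\begin{proof}
Say that $x$ and $y$ are in columns $i < j$. By symmetry, assume that $w(i) < w(j)$. Suppose that $i \le m < j$ and $w(m) < w(j)$. The $m$th entry of $w \setminus y$ is $w(m)$, and that of $w \setminus x$ is $w(m+1)$ or $w(m+1) - 1$. Thus $w(m+1) = w(m) + 1$, which is again less than $w(j)$ unless $m + 1 = j$. The result follows by induction on $m$.
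\end{proof}

A \emph{skew sum} of permutations is formed by arranging their plots, called \emph{blocks}, from northwest to southeast.

\begin{thm}\label{thm:denton}
For $p \in \fS_k$, the following are equivalent.
\begin{enumerate}
\item Every permutation containing $p$ has an isolated $p$-factor.
\item Every element of $\fS_{k+1}$ containing $p$ has an isolated $p$-factor.
\item The permutation $p$ is a skew sum of copies of $1$, $12$, $132$, and $213$.
\end{enumerate}
\end{thm}

\begin{proof}
Certainly (a) implies (b). Assume (b), and suppose that points $a,b,c$ form a $123$-pattern in $p$. Create $w$ by inserting a point $x$ immediately northwest of $b$. If $w \setminus y = p$ with $y \ne x$, then $x$ and $y$ are the ends of a run. The location of $b$ forces that run to be decreasing, so it contains neither $a$ nor $c$. Thus $y$, like $x$, is northeast of $a$ and southwest of $c$. No occurrence of $p$ in $w$ is convex, contradicting (b). So $p$ avoids $123$.

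Now let $a$ be southwest of $b$ in $p$. The rectangle with corners $a$ and $b$ contains no other point of $p$. Suppose that it has area at least $3$, and create $w$ by inserting $x$ in a unit square of the rectangle that touches neither $a$ nor $b$. Then $x$ shares a run with no other point. Hence deleting $x$ gives the only occurrence of $p$, and it is not convex. The area must therefore be at most $2$. Equivalently, at most one point lies between $a$ and $b$ in position or in value.

Join two points of $p$ by an edge if they do not form an inversion. This graph has no triangles, and a point joined to just one end of an edge lies between the two ends in position or in value. So each edge meets at most one other edge, and the components are paths with at most three vertices. They have patterns $1$, $12$, $132$, or $213$. A permutation is the skew sum of the components of this graph, so (c) holds.

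Finally, assume (c). Following Denton, we minimize a list of widths attached to an occurrence. A block $12$ contributes the horizontal distance between its points. A block $132$, with points $a,b,c$ from left to right, contributes the horizontal distance from $a$ to $b$ and then that from $b$ to $c$. A block $213$ contributes these two distances in the opposite order. Concatenate the contributions, and choose an occurrence whose list is lexicographically least.

Suppose that a point $x$ violates convexity. It lies between two points of a single block, and it has the same relation to the other blocks as those points do. If the block is $12$, then $x$ can replace either of its points, reducing its width. Suppose that the block is $132$. If $x$ is left of $b$, then one of $xbc$ and $axc$ is a $132$-pattern with a smaller first width. If $x$ is right of $b$, then $abx$ is a $132$-pattern with the same first width and a smaller second one. The block $213$ is symmetric to this. Each case contradicts minimality, so the occurrence is convex and (a) holds.
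\end{proof}

These lists of widths are \emph{bountiful width systems} in the sense of \cite{denton}, where it is shown that having such a system implies (a). Thus (c) also characterizes the patterns with bountiful width systems, which was a second problem posed there. The number of these patterns in $\fS_k$ satisfies $a_k = a_{k-1} + a_{k-2} + 2a_{k-3}$, and is the integer nearest to $2^{k+2}/7$.

\section{Spreads and arbitrary factors}\label{sec:spread}

When isolation is not required, convexity can be relaxed considerably. Throughout this section we work in type $A$ or $B$. The relevant obstruction is Tenner's spread \cite{tenner17}, which we apply to one occurrence at a time.

\begin{defn}
A point $x \notin S$ \emph{spreads} an occurrence $S$ if some inversion of $S$ lies southwest of $x$ and another lies northeast of $x$. If no point does so, then $S$ is \emph{unspread}.
\end{defn}

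Convex occurrences are unspread, and so are all occurrences of a pattern whose plot avoids $2143$. Our tool is the following lemma. The exchange of roles in its proof comes from the algorithm {\sf VEX} of \cite{tenner06}.

\begin{lem}\label{lem:slide}
Let $x$ be a point of $w$ with no inversion to its northeast. In type $B$, assume also that $x$ is not in the third quadrant. Then $(w \setminus x) \oplus 1 \fac w$.
\end{lem}

\begin{proof}
We induct on the number of columns to the right of $x$ plus the number of rows above it. If this is $0$, then $w = (w \setminus x) \oplus 1$.

Let $c$ be the point in the next column to the right of $x$, and $d$ the point in the next row above $x$, when these exist. If either forms an inversion with $x$, perform that sorting swap, with its mirror image in type $B$. This changes neither $w \setminus x$ nor the pattern of the points northeast of $x$, and it moves $x$ right or up. So the inductive hypothesis applies.

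Otherwise one of $c$ and $d$ exists and is northeast of $x$, which forces the same for the other. If they were distinct they would form an inversion, so $c = d$. In type $B$ we have $c \ne -x$, since $x$ is not in the third quadrant, and thus $c$ is in the same quadrant as $x$. In either type $w \setminus c = w \setminus x$, and the inductive hypothesis applies to $c$.
\end{proof}

In type $A$, rotating the plot by $180^\circ$ shows that $1 \oplus (w \setminus x) \fac w$ whenever $x$ has no inversion to its southwest.

\begin{thm}\label{thm:spread}
Let $p$ and $w$ be permutations, or signed permutations, of sizes $k$ and $n$. Then $w$ has a $p$-factor if and only if it has an unspread occurrence of some $q$ of size $k$ with $p \fac q$.
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{thm:convex}(b) and Lemma~\ref{lem:plot}. For sufficiency, we show by induction on $n - k$ that an unspread occurrence $S$ of $q$ gives a $q$-factor. This is trivial when $n = k$.

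Let $z$ be a point outside $S$. It has no inversion of $S$ to its northeast, or none to its southwest. We may assume the former, by rotating the plot in type $A$ or by replacing $z$ with $-z$ in type $B$. Among the points outside $S$ that are weakly northeast of $z$, let $x$ be the rightmost. All points northeast of $x$ belong to $S$, so they include no inversion. In type $B$ they do not include $-x$, so $x$ is not in the third quadrant. By Lemma~\ref{lem:slide}, we have $(w \setminus x) \oplus 1 \fac w$. The occurrence $S$ is still unspread in $w \setminus x$, so $w \setminus x$ has a $q$-factor, and therefore $w$ has one.
\end{proof}

In particular, one unspread occurrence of $p$ gives a $p$-factor. It matters that a single occurrence escapes all spreads at once.

\begin{ex}
Let $p = \sigma_1\sigma_3\sigma_5 = 214365$ and $w = \sigma_1\sigma_4\sigma_6\sigma_9 \in \fS_{10}$. The first three inversions of $w$ form an occurrence of $p$, as do the last three. No pattern of size $7$ extends both, so $w$ contains each of the barred patterns attached to $p$ in \cite{tenner17}. However, $w$ has no $p$-factor, because $\{1,4,6,9\}$ includes no shift of $\{1,3,5\}$.
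\end{ex}

\section{Vexillary applications}\label{sec:vex}

We now ask when Theorem~\ref{thm:spread} reduces to classical pattern containment.

\subsection{Types $A$ and $B$}\

A signed permutation is \emph{vexillary} if its plot avoids $2143$. Anderson and Fulton \cite{af} showed that these are the type $B$ vexillary elements of Billey and Lam \cite{billey lam}. We need one lemma for producing factors and two results for ruling them out.

\begin{lem}\label{lem:lift}
If $w$ contains $q$, and $p \fac q$ has the same size as $q$, then some $w' \fac w$ contains $p$.
\end{lem}

\begin{proof}
By induction and by taking inverses, we may assume that $p = q\sigma_i$ is shorter than $q$. Fix an occurrence of $q$ in the word $w(1) \cdots w(n)$. If $i \ge 1$, sort into increasing order the segment from the $i$th to the $(i+1)$st entry of the occurrence. If $i = 0$, replace the initial segment ending with the first entry of the occurrence by its absolute values, in increasing order. The result $w'$ contains $p$. It is the shortest element of a coset $wW_K$, so $w' \fac w$.
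\end{proof}

Let $\nu_w(s,t)$ count the points of $w$ lying in both the $s$ rightmost columns and the $t$ highest rows. These are the counts familiar from the Bruhat order. A sorting swap never decreases them, so
\begin{equation}\label{eqn:nu}
p \fac w \ \Longrightarrow \ \nu_p(s,t) \ge \nu_w(s,t)
\end{equation}
when $p$ and $w$ have the same size.

\begin{lem}\label{lem:block}
Suppose that an inversion of $w$ lies northeast of $x$, and in type $B$ also northeast of $-x$. Then $(w \setminus x) \oplus 1 \not\fac w$.
\end{lem}

\begin{proof}
Let the inversion be $\{c,d\}$, with $c$ northwest of $d$. Say that $s$ points are weakly right of $c$, that $t$ points are weakly above $d$, and that $m$ points are both strictly right of $c$ and strictly above $d$. Then $\nu_w(s,t) = m + 2$. In $(w \setminus x) \oplus 1$, the new corner point is counted but $c$ and $d$ are not, giving $m + 1$. Now apply \eqref{eqn:nu}.
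\end{proof}

In type $A$, rotation shows that $1 \oplus (w \setminus x) \not\fac w$ whenever an inversion lies southwest of $x$. Type $B$ requires a further argument, because the inversions that surround $x$ need not surround $-x$.

\begin{prop}\label{prop:B}
Let $w \in \fB_{k+1}$ and $p = w \setminus x$, where $x$ spreads this occurrence of $p$. If $p$ has no inversion in the first quadrant, then $p \not\fac w$.
\end{prop}

\begin{proof}
Take a counterexample with $k$ minimal. By symmetry, $p$ has no inversion in the third quadrant either, so $x$ is in the second or fourth quadrant. We regard all patterns below as subsets of the plot of $w$.

\emph{Step 1: a second deletion.} By Theorem~\ref{thm:convex}(b), there is a convex occurrence $q = w \setminus y$ with $p \fac q$. One of $\pm y$ has no point of $q$ to its northeast. If that one is in the third quadrant, then its negative has the same property. So we may assume that no point of $w$ is northeast of $y$, and hence that none is southwest of $-y$. In particular, $y \ne \pm x$.

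Let $p_0 = p \setminus y = q \setminus x$. Lemma~\ref{lem:slide} gives $p_0 \fac p \fac q$, so $x$ does not spread $p_0$, by minimality of $k$. Replacing $x$ with $-x$ if necessary, no inversion of $p_0$ lies northeast of $x$. Taking inverses if necessary, $x$ is in the second quadrant.

Choose an inversion $\{c,d\}$ of $p$ northeast of $x$, with $c$ northwest of $d$. It must contain $y$. Both of its points are in the upper half-plane and they are not both in the first quadrant, so $c$ is in the second quadrant. Thus $-x$ is right of $c$, and both $-x$ and $-y$ are below $d$.

\emph{Step 2: locating $y$.} Say that $s$ points of $p$ are strictly right of $c$, and that $t$ are strictly above $d$. Let $E$ be the set of points of $p$ with both properties. Then $\nu_p(s,t) = |E|$, and $E$ is contained in $q$.

If $y = c$, then $-y$ is right of $c$. So $q$ has exactly $s$ points strictly right of $c$, and exactly $t$ points weakly above $d$. Hence $\nu_q(s,t) = |E \cup \{d\}|$. If $y = d$ and $-y$ is right of $c$, then $q$ has exactly $s$ points weakly right of $c$, and exactly $t$ points strictly above $d$. Hence $\nu_q(s,t) = |E \cup \{c\}|$. Both conclusions contradict \eqref{eqn:nu}. Therefore $y = d$, and $-y$ is left of $c$. In particular, $-y$ is in the third quadrant.

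\emph{Step 3: a point that cannot move.} Fix a sequence of sorting swaps in $\fS_{2k}$ leading from $q$ to $p$. Call a point of $p_0$ \emph{frozen} if, in each of the four diagonal directions from it, $p$ and $q$ have equally many points. A frozen point occupies the same cell in the plots of $p$ and $q$, say with $i$ columns to its right and $j$ rows above it. The four counts
$$\nu(i,j), \quad \nu(i+1,j), \quad \nu(i,j+1), \quad \nu(i+1,j+1)$$
agree for $p$ and $q$, so by \eqref{eqn:nu} they are constant along the sequence. They determine whether the cell is occupied. Hence it is always occupied, and no swap involves its row or its column.

The points $x$ and $-y$ are southwest of $c$, while $-x$ and $y$ are southeast of it. So $c$ is frozen. Each swap therefore either preserves the unsigned pattern formed by the points left of the column of $c$, or acts on it by a sorting swap. Let $L$ be the set of points of $p_0$ left of $c$, and identify sets with their unsigned patterns. The rotated form of Lemma~\ref{lem:slide} now gives
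$$1 \oplus L \ \fac \ L \cup \{-y\} \ \fac \ L \cup \{x\}.$$
By the rotated form of Lemma~\ref{lem:block}, no inversion of $L$ lies southwest of $x$.

\emph{Step 4: a second frozen point.} Some inversion of $p$ lies southwest of $x$, and by Step 3 it is $\{a,-y\}$ for some $a \in L$. The point $a$ cannot share the third quadrant with $-y$. So it is in the second quadrant, and is northwest of $-y$. Thus $x$ and $y$ are northeast of $a$, while $-x$ and $-y$ are southeast of it, and $a$ is frozen.

No swap involves the column of $c$ or the row of $a$, so the number of points left of that column and above that row never changes. But this region contains $x$ and none of $-x$, $y$, and $-y$. It has one more point in $q$ than in $p$, which is a contradiction.
\end{proof}

In type $A$, the equivalence of (a) and (d) below is \cite[Theorem~3.8]{tenner06}.

\begin{thm}\label{thm:vex}
Let $p$ be a permutation or a signed permutation of size $k$, and let $w$ range over elements of the same type. The following are equivalent.
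\begin{enumerate}
\item The element $p$ is vexillary.
\item An element $w$ has a $p$-factor if and only if it contains some $q$ of size $k$ with $p \fac q$.
\item The set of elements with no $p$-factor is closed under taking patterns.
\item Every $w$ containing $p$ has a $p$-factor.
\item Every $w$ of size $k+1$ containing $p$ has a $p$-factor.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). If $w$ contains some $q$ as in (b), then some $w' \fac w$ contains $p$, by Lemma~\ref{lem:lift}. That occurrence is unspread, so $w'$ and $w$ have $p$-factors by Theorem~\ref{thm:spread}. The same theorem gives the other half of (b). Each of (b), (c), and (d) clearly implies the next statement.

Suppose that $p$ is not vexillary. In type $A$, create $w$ by inserting a point $x$ between the two inversions of a $2143$-pattern. By Lemma~\ref{lem:block} and its rotation, neither $p \oplus 1 \fac w$ nor $1 \oplus p \fac w$, so (e) fails. In type $B$, if $p$ has an inversion in the first quadrant, create $w$ by inserting new points at $\pm(1,1)$, and apply Lemma~\ref{lem:block}. Otherwise, insert $x$ between the two inversions of a $2143$-pattern, insert $-x$ as well, and apply Proposition~\ref{prop:B}.
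\end{proof}

The patterns in (b) all have the same size, so none can be omitted.

\begin{ex}
A permutation has a reduced word with a shift of ${\sf 132}$ as a factor if and only if it contains one of
$$2413,\ 2431,\ 3412,\ 4213,\ 3421,\ 4231,\ 4312,\ 4321.$$
A signed permutation has a reduced word with the factor ${\sf 101}$ if and only if it contains $1\bar2$ or $\bar1\bar2$. Compare Stembridge's description of fully commutative top elements \cite{stembridge}.
\end{ex}

\subsection{Type $D$}\

The signed permutations with an even number of negative entries among $w(1), \ldots, w(n)$ form the Coxeter group $\fD_n$, generated by $\sigma_0\sigma_1\sigma_0, \sigma_1, \ldots, \sigma_{n-1}$. Its roots are the $e_b - e_a$ with $a \ne \pm b$. Fix $2 \le k < n$ and $p \in W_J = \fD_k$, and set
$$[p] = \{p,\ \sigma_0p,\ p\sigma_0,\ \sigma_0p\sigma_0\}.$$
Here $z \in W^J$ means that $|z(1)| < z(2) < \cdots < z(k)$, and $z(1)$ may have either sign. Also, $q$ and $q\sigma_0$ invert the same roots of type $D$. It follows that the shifts of $p$ are $p$ and $\sigma_0p\sigma_0$, and that the occurrences of $p$ are the symmetric sets of points whose signed pattern lies in $[p]$. Lemma~\ref{lem:plot} holds with the same proof.

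Extend the length function $\ell_D$ of $\fD_n$ to $\fB_n$ by making it invariant under multiplication by $\sigma_0$ on either side. For signed permutations, write $p \fac_D w$ if $w = upv$ with $\ell_D(w) = \ell_D(u) + \ell_D(p) + \ell_D(v)$. Equivalently, $p$ can be reached from $w$ by sorting swaps of type $B$ together with \emph{free swaps}, which exchange the two central rows or the two central columns in either direction. For $p \in \fD_k$ and $w \in \fD_n$, the relation $p \fac_D w$ says exactly that $w$ has a $p$-factor in $\fD_n$.

\begin{thm}\label{thm:D}
Fix $p \in \fD_k$ with $k \ge 2$.
\begin{enumerate}
\item For $n > k$, an element of $\fD_n$ has a $p$-factor if and only if it has an unspread occurrence of a signed pattern $q \in \fB_k$ with $p \fac_D q$.
\item Every element of type $D$ containing $p$ has a $p$-factor if and only if $|p(1)| = 1$ and the signed permutation $1\,p(2) \cdots p(k)$ is vexillary.
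\end{enumerate}
\end{thm}

\begin{proof}
A free swap does not affect the convexity of a symmetric set, and it multiplies the pattern of that set by at most $\sigma_0$. So Theorem~\ref{thm:convex}(b) gives the following for all $p \in \fB_k$ and $w \in \fB_n$:
\begin{equation}\label{eqn:D}
\text{if $p \fac_D w$, then $w$ has a convex occurrence of some $q \in \fB_k$ with $p \fac_D q$.}
\end{equation}
This proves necessity in (a). Sufficiency follows from Theorem~\ref{thm:spread}, because $\fac$ in type $B$ implies $\fac_D$.

For (b), choose $\hat p \in [p]$ with $\hat p(1) > 0$ and $\hat p^{-1}(1) > 0$. If $\hat p(1) \ne 1$, then $\hat p$ has an inversion in the first quadrant, which forms a $2143$-pattern with its negative. The condition in (b) is therefore equivalent to $\hat p$ being vexillary. When it holds, we have $[p] = \{\hat p, \hat p\sigma_0\}$ and $\hat p \fac \hat p\sigma_0$. By Theorem~\ref{thm:vex}, any $w$ containing a member of $[p]$ satisfies $\hat p \fac w$, and so $p \fac_D w$.

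Now suppose that $\hat p$ is not vexillary, and construct $w \in \fB_{k+1}$ from $\hat p$ as in the proof of Theorem~\ref{thm:vex}. One of $w$ and $w\sigma_0$ lies in $\fD_{k+1}$ and contains $p$, so it suffices to show that $\hat p \not\fac_D w$. In $\fB_m$, a free swap can change $\nu(s,t)$ only if $s = m$ or $t = m$. Thus \eqref{eqn:nu} holds for $\fac_D$ at all other $(s,t)$. If $\hat p$ has an inversion in the first quadrant, then the proof of Lemma~\ref{lem:block} uses $s,t \le k$ in $\fB_{k+1}$, and it applies unchanged.

Otherwise $\hat p(1) = 1$. We repeat the proof of Proposition~\ref{prop:B}, in its notation, with $\fac_D$ in place of the type $B$ relation and with the added hypothesis $p(1) = 1$. In Step 1, the point $y$ is provided by \eqref{eqn:D}. To use minimality we need $p_0(1) = 1$, which holds unless $y$ is the point $(1,1)$ of $p$. If it were, then all points of $p_0$ would lie in the second and fourth quadrants, and all would form inversions with $y$. They do not all form inversions with $x$. Since $\ell_D$ counts inversions $\{a,b\}$ with $a \ne -b$, up to sign, this would give $\ell_D(q) < \ell_D(p)$, contradicting $p \fac_D q$.

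Because $p(1) = 1$, points of $p$ in the second quadrant avoid the central rows and columns. So Step 2 uses $s > k > t$, and the counts at the frozen points $c$ and $a$ also have both arguments different from $k$. Finally, a free swap does not change the unsigned pattern to the left of $c$, since at most one of the two swapped points lies there. Steps 2--4 therefore yield the same contradiction.
\end{proof}

\section{Final remarks}\label{sec:final}

One might hope that containing a vexillary permutation, or at least a decreasing one, forces a factor in every ambient Coxeter group. This is false.

\begin{ex}
In $\fD_6$, let $J = \{\sigma_0\sigma_1\sigma_0, \sigma_2, \ldots, \sigma_5\}$, so that $W_J \cong \fS_6$. Let $p$ be the longest element of $W_J$, and let $w$ have plot
$$4\,6\,5\,1\,3\,2\ \ \bar2\,\bar3\,\bar1\,\bar5\,\bar6\,\bar4.$$
The occurrences of $p$ are the sets $\{e_b - e_a : a \ne b \in T\}$, where $T$ is a decreasing subsequence that uses each absolute value once and has an odd number of negative terms. The only such $T$ are $6\,5\,1\,\bar2\,\bar3\,\bar4$ and its negative, and they give the same occurrence $\Psi$. The roots $e_6 - e_4$ and $e_3 - e_1$ lie in $O$, and their sum $(e_6 - e_1) + (e_{\bar4} - e_{\bar3})$ lies in $\spn\Psi$. So $\Psi$ is not convex. The only $q \in W_J$ with $p \fac q$ is $p$ itself. By Theorem~\ref{thm:convex}(b), the element $w$ contains $p$ but has no $p$-factor.
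\end{ex}

Thus the patterns for which containment forces a factor depend on the ambient group. We have classified them for $\fS_k \subset \fS_n$, $\fB_k \subset \fB_n$, and $\fD_k \subset \fD_n$. For other pairs, including those of exceptional and affine type, Theorem~\ref{thm:convex} gives an exact criterion for each $p$ and $w$, but we do not have such a classification.

\end{document}
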